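\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eqA}{\mathscr{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[The injectivity locus and Whitney equisingularity]
{The injectivity locus of a stable perturbation and Whitney equisingularity in any corank}
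\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study families of map germs $f_t\colon(\CC^n,S)\to(\CC^{n+1},0)$ with isolated instability. In corank one, a criterion of Gim\'enez Conejero and Nu\~no-Ballesteros describes their Whitney equisingularity by the $\mu_I^*$-sequences of $f_t$ and of its double point projection. We show that these sequences are not sufficient for any $n\ge3$. We replace the second one by the Euler characteristics of the slices of the set where a stable perturbation is injective. This gives $2n-2$ numbers whose constancy is equivalent to Whitney equisingularity, both in corank one and, in the nice dimensions, in any corank. None of the $2n-2$ numbers can be omitted. With two more numbers, the result holds for germs on an \textsc{icis}.
\end{abstract}

\maketitle

\section{Introduction}

A family of isolated hypersurface singularities is Whitney equisingular exactly when its $\mu^*$-sequence, formed by the Milnor numbers of the generic linear sections, is constant (see \cite{Teissier}). For an $\eqA$-finite map germ $f\colon(\CC^n,S)\to(\CC^{n+1},0)$, the counterpart of the Milnor number is Mond's image Milnor number $\mu_I(f)$, the middle Betti number of the image of a stable perturbation \cite{Mond}. It is defined when $f$ has corank one or $(n,n+1)$ are nice dimensions, that is, $n\le14$. One would like to have a sequence of this kind that decides the Whitney equisingularity of a family $f_t$ in this whole range. Now there are two stratifications to control, one in the target and one in the source.

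Gaffney showed in \cite{Gaffney} that an excellent family is Whitney equisingular if, and only if, the polar multiplicities of all the stable types are constant. Later work has tried to shorten this long list. For $n=2$ and any corank, Marar, Nu\~no-Ballesteros and Pe\~nafort-Sanchis reduced it to two Milnor numbers \cite{MNP}, which Silva combined into one \cite{Silva}; see also the examples of Ruas and Silva in \cite{RS}. For corank one germs in higher dimensions, Houston obtained criteria for the equisingularity of the image \cite{Houston08,Houston11}.

The closest result to ours is due to Gim\'enez Conejero and Nu\~no-Ballesteros. They proved in \cite{GN21} that a corank one family with constant $\mu_I$ is excellent. In \cite{GN} they showed that such a family is Whitney equisingular in the target if, and only if, the sequence $\mu_I^*(f_t)$ of image Milnor numbers of the transverse slices is constant. To deal with the source, they used the projection $\pi\colon D^2(f_t)\to\CC^n$ of the double point space, which is a germ on an isolated complete intersection singularity (\textsc{icis}). Their main theorem \cite[Theorem 6.7]{GN} states that a corank one family is Whitney equisingular if, and only if, $\mu_I^*(f_t)$ and $\tilde\mu_I^*(D^2(f_t),\pi)$ are constant, where the tilde means that the first term is left out.

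It turns out that the second sequence has to be changed, even in corank one. The image of $\pi$ is smooth at a cross-cap, so the stable types of $\pi$ do not separate the cross-caps of $f$ from its ordinary double points. Hence, the polar multiplicities of $f$ in the source cannot be identified with those of $\pi$ in the target, as is done in the proof of \cite[Theorem 6.7]{GN}. In Theorem \ref{thm:counter} we construct, for every $n\ge3$, a corank one family that has both sequences constant and is not Whitney equisingular. The criterion of \cite{GN} for the target is not affected.

We use instead the set of points of the source that share their image with no other point. Let $\sigma_i(f)$ be the Euler characteristic of a generic slice of codimension $i$ of this set, for a stable perturbation of $f$. Our main result is given in Section \ref{sec:we} (see Theorem \ref{thm:main}): if $f_0$ has corank one, or has any corank and $n\le14$, the family $f_t$ is Whitney equisingular if, and only if,
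\[
\mu_I^*(f_t)\quad\text{and}\quad \sigma_1(f_t),\dots,\sigma_{n-2}(f_t)
\]
are constant. Excellence is part of the conclusion. These are $2n-2$ numbers, as many as in \cite{GN}, and for each of them there is a family in which it is the only one that changes (see Theorem \ref{thm:minimal}). If the source is a varying \textsc{icis}, it is enough to add $\sigma_{n-1}$ and $\sigma_n$.

As in \cite{GN}, a L\^e-Greuel type formula relates the invariants to the polar multiplicities (see Section \ref{sec:LG}). The main difficulty is to show that every stable type enters this formula with a strictly positive coefficient, although in higher corank the multiple point spaces are not complete intersections. We do this in Section \ref{sec:links}, using the locus where the fibre of a stable germ has maximal length. The same locus, together with a determinantal argument in the source, gives the excellence. We do not treat germs of corank at least two outside the nice dimensions, which may have no stable perturbation.

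\section{Stable types and transverse slices}\label{sec:setting}

In all the text, $n\ge2$ and $f\colon(X,S)\to(\CC^{n+1},0)$ is an $\eqA$-finite germ on an $n$-dimensional \textsc{icis} $(X,S)\subset(\CC^N,S)$, in the sense of \cite{MMo} and \cite[Section 2]{GN}. Thus, $f$ is finite and it is stable away from the origin. The \emph{corank} of a branch is the embedding dimension of its local algebra $\OO_{X,x}/f^*\mathfrak m$. We always assume that
\begin{equation}\tag{H}\label{H}
\text{all the branches of $f$ have corank at most one, or } n\le14.
\end{equation}

We need some standard facts on a stable germ $g\colon(\CC^m,S)\to(\CC^{m+1},0)$, for which we refer to \cite{MN}. A pair of vector fields $(\xi,\eta)$ is \emph{related} if $dg\circ\xi=\eta\circ g$.
\begin{enumerate}[(S1)]
\item The \emph{isosingular locus} of a point $y$ of the image, formed by the nearby points where $g$ has the same $\eqA$-class, is a manifold along which $g$ is trivial. Its preimage is a manifold mapped onto it by a local isomorphism. The tangent spaces of these manifolds consist of the values of the related pairs.
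\item Each branch of $g$ is a $\mathscr K_e$-versal deformation of a germ $(\CC^r,0)\to(\CC^{r+1},0)$, where $r$ is its corank. The target splits as a product, with one factor for each branch, in such a way that each branch is trivial along the other factors. The points with at least $k$ preimages form a set of codimension at least $k$.
\item If $g$ has corank one or $m\le14$, there are finitely many stable types, and they give Whitney stratifications of the source and the image. Moreover, the branches are weighted homogeneous in suitable coordinates, with positively graded local algebras (see \cite[Corollary 7.5 and Theorem 7.6]{MN}).
\end{enumerate}
A \emph{stable type in the source} is a stable type with a distinguished branch. A stable germ is \emph{minimal} if its isosingular locus is a point. Every stable germ is a trivial unfolding of a minimal one.

We fix a stable unfolding $\mathcal F\colon\mathcal X\to\CC^{n+1}\times\CC^d$ of $(X,f)$, with $\mathcal X\subset\CC^N\times\CC^d$ smooth, and we write $f_u\colon X_u\to\CC^{n+1}$ for its members. The map $f_u$ is stable at $y$ if, and only if, the projection $u$ is a submersion on the isosingular locus of $\mathcal F$ at $(y,u)$. By \eqref{H}, $f_u$ is stable for generic $u$ (see \cite[Section 2]{GN}).

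Most of our constructions are made on two \emph{sides}: on the image of $f_u$ inside $\CC^{n+1}$, and on $X_u$ inside $\CC^N$. In the source, we work at each point of $S$, taking it as the origin, and add the resulting numbers. On either side, $\cQ(f_u)$ is the stratum of stable type $\cQ$, $\dim\cQ$ is its dimension and $B$ is a Milnor ball. We take generic linear forms $\ell=(\ell_1,\ell_2,\dots)$ on the ambient space and put
\[
H_{(i)}=\{\ell_1=\dots=\ell_i=0\}.
\]
We denote by $\ell'$ a system of affine functions close to $\ell$, and by $H'_{(i)}$ the corresponding affine subspaces. If $\varphi$ assigns an integer to each stable type of one side, we put
\begin{equation}\label{eq:chi}
\chi_i(f,\varphi)=\sum_{\cQ}\varphi(\cQ)\,\chi\big(\cQ(f_u)\cap H'_{(i)}\cap B\big),
\end{equation}
for generic $(u,\ell')$ close to $(0,\ell)$. By Thom's first isotopy lemma, this number does not depend on $(u,\ell')$. For this one only needs $H_{(i)}$ to be transverse to the strata of $f$ away from the origin. Clearly, $\chi_{n+1}=0$.

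The \emph{transverse slice} $f_{(i)}\colon f^{-1}(H_{(i)})\to H_{(i)}$ is again an $\eqA$-finite germ on an \textsc{icis}, and its image Milnor number satisfies
\[
\chi_i(f,\one_{\im})=1+(-1)^{n-i}\mu_I(f_{(i)}),\qquad i=0,\dots,n-1,
\]
where $\one_{\im}$ is the characteristic function of the image. As in \cite{GN}, we write
\[
\mu_I^*(f)=\big(\mu_I(f),\mu_I(f_{(1)}),\dots,\mu_I(f_{(n-1)})\big).
\]
The remaining number $\chi_n(f,\one_{\im})$ is the multiplicity of the image.

\begin{definition}
The \emph{injectivity locus} of a mapping $g$ is
\[
\Inj(g)=\big\{x: g^{-1}(g(x))=\{x\}\big\}.
\]
For $i=0,\dots,n$, we define
\[
\sigma_i(f)=\chi_i(f,\one_{\Inj})=\chi\big(\Inj(f_u)\cap H'_{(i)}\cap B\big).
\]
\end{definition}

\begin{example}
The double point set of the cross-cap $(x,z)\mapsto(x,z^2,xz)$ is the line $x=0$, on which the origin is not distinguished. Its injectivity locus is $\{x\neq0\}\cup\{0\}$.
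\end{example}

\section{Multiple points and complex links}\label{sec:links}

In this section, $g\colon(\CC^m,S)\to(\CC^{m+1},0)$ is a stable germ and $\nu(y)=\#g^{-1}(y)$. We have
\begin{equation}\label{eq:binom}
\one_{\im}=\sum_{k\ge1}(-1)^{k-1}\binom{\nu}{k},\qquad
\one_{\Inj}=\sum_{k\ge1}(-1)^{k-1}\binom{\nu\circ g-1}{k-1}.
\end{equation}
Given the germ at the origin of a constructible function $\varphi$, we compare its value with its weighted Euler characteristic on the complex link:
\[
\kappa(\varphi)=\varphi(0)-\chi\big(B\cap l^{-1}(v),\varphi\big),
\]
where $l$ is a generic linear form and $v\ne0$ is small. If $\varphi$ is the stalkwise Euler characteristic of a perverse sheaf, then $\kappa(\varphi)\ge0$, since it is the dimension of the space of vanishing cycles of $l$ (see \cite[Chapter 5]{Dimca}). In the source, $\kappa$ is taken at any one point of $S$.

The first lemma is a sheaf version of arguments on alternating homology due to Goryunov and Mond \cite{GM} and Houston \cite{Houston97}.

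\begin{lemma}\label{lem:signs}
For every $k\ge1$,
\[
(-1)^{m+1-k}\,\kappa\binom{\nu}{k}\ge0\quad\text{and}\quad(-1)^{m+1-k}\,\kappa\binom{\nu\circ g-1}{k-1}\ge0.
\]
\end{lemma}

\begin{proof}
The $k$-fold fibre product $W$ of $g$ is defined by $(k-1)(m+1)$ equations in a manifold of dimension $km$. Restriction to the zero set of a function maps ${}^pD^{\ge a}$ into ${}^pD^{\ge a-1}$, so $\QQ_W[m+1-k]\in{}^pD^{\ge0}$. This property passes to finite direct images and to direct summands.

The direct image of $\QQ_W$ in the target is $(g_*\QQ)^{\otimes k}$, which has $\bigwedge^kg_*\QQ$ as a summand. Its direct image by the first projection to the source is $(g^*g_*\QQ)^{\otimes(k-1)}$. The natural maps $\QQ\to g^*g_*\QQ\to\QQ$ compose to the identity, so $g^*g_*\QQ=\QQ\oplus\mathcal G$, and $\bigwedge^{k-1}\mathcal G$ is a summand of this second direct image.

By (S2), the supports of both exterior powers have dimension at most $m+1-k$. Hence, they are perverse after a shift by $m+1-k$. The dimensions of their stalks are the two functions in the statement.
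\end{proof}

The strict inequality will come from the last terms of \eqref{eq:binom}. Let $\delta$ be the sum of the lengths of the local algebras of $g$, and put
\[
U=\{y:\nu(y)=\delta\},\qquad M=\overline U,\qquad e=m+1-\delta.
\]
No fibre near the origin has length greater than $\delta$. Therefore, $U$ is the set of ordinary $\delta$-tuple points, which is smooth of dimension $e$ or empty. We give $M$ its reduced structure. The next lemma is a standard consequence of linkage.

\begin{lemma}\label{lem:smoothable}
If all the branches of $g$ have corank at most three, then $0\in M$.
\end{lemma}

\begin{proof}
Equations lift to flat deformations. So, by (S2), it is enough to see that each local algebra has a flat deformation to a reduced one. Such an algebra is $\OO_3/I$, where $I$ has four generators, and we can assume that three of them generate a complete intersection ideal $J$. The case $I=J$ is clear. Otherwise, put $K=J:I$. Then $I=J:K$, and the canonical module $I/J$ of $\OO_3/K$ is cyclic (see \cite{PS}). Thus $K$ is Gorenstein of codimension three and, by \cite{BE}, it is generated by the submaximal Pfaffians $P_k$ of a skew-symmetric matrix.

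Write the generators of $J$ as $\sum_ka_{jk}P_k$. Add generic constant multiples of a parameter $s$ to the skew-symmetric matrix and to the $a_{jk}$. This gives flat deformations $J_s\subset K_s$. For $s\ne0$, the scheme $V(K_s)$ is reduced by Sard's theorem. So is $V(J_s)$: away from $V(K_s)$ by Sard's theorem again, and on $V(K_s)$ because three generic combinations of the $dP_k$ are independent there.

By Gorenstein duality, $(J_s:K_s)/J_s$ is the $\CC\{s\}$-dual of $\OO_4/K_s$, embedded in the dual of $\OO_4/J_s$. It is therefore a direct summand over $\CC\{s\}$, compatible with setting $s=0$. Hence, $J_s:K_s$ is a flat deformation of $I$. For $s\neq0$ it defines a subscheme of the reduced finite scheme $V(J_s)$.
\end{proof}

The variety $M$ may be singular, but exactly $\dim M$ related pairs are enough along it. This is analogous to the freeness of the discriminant in the Hilbert scheme of points of a surface (cf. \cite[Theorem B]{Stapleton}).

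\begin{lemma}\label{lem:fields}
Suppose that $0\in M$. There are related pairs $(\xi_j,\eta_j)$ and functions $\Delta,c_j\in\OO_M$, with $j=1,\dots,e$, such that, near the origin:
\begin{enumerate}[\itshape(i)]
\item $U=M\setminus\{\Delta=0\}$ and $\eta_j(\Delta)=c_j\Delta$;
\item at each point of $M$, the $\eta_j$ span the tangent space of the isosingular locus;
\item if $y\in M\setminus U$ and the branches over $y$ are weighted homogeneous as in {\rm(S3)}, there is $a\in\CC^e$ with $\sum a_j\eta_j(y)=0$ and $\sum a_jc_j(y)\ne0$.
\end{enumerate}
Furthermore, $g^{-1}(M)$ has pure dimension $e$, and the same statements hold in the source for $g^{-1}(M)$, $g^{-1}(U)$, $\xi_j$, $\Delta\circ g$ and $c_j\circ g$.
\end{lemma}

\begin{proof}
All the fibres over $M$ have length $\delta$, so $\mathcal A=g_*\OO_m\otimes\OO_M$ is a free $\OO_M$-module of rank $\delta$. Let $\Delta$ be the determinant of its trace form. It vanishes exactly where the fibre is not reduced, that is, on $M\setminus U$.

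If $\mathcal R$ is the sheaf of related pairs, infinitesimal stability gives the exact sequence
\[
0\to\mathcal R\to g_*\theta_m\oplus\theta_{m+1}\to g_*\theta(g)\to0.
\]
After tensoring with $\OO_M$, we get the exact sequence
\[
\mathcal R\otimes\OO_M\to\mathcal A^m\oplus\OO_M^{m+1}\to\mathcal A^{m+1}\to0.
\]
The kernel of the map onto $\mathcal A^{m+1}$ is free of rank $m\delta+m+1-(m+1)\delta=e$. We choose related pairs that map to a basis of it. On $M$, any related pair defined near any point is a combination of these, and \textit{(ii)} follows from (S1).

The flow of a related pair $(\xi,\eta)$ preserves $U$. So $\eta$ is a derivation of $\OO_M$ and $\xi$ extends it to $\mathcal A$. Over $U$ the trace is the sum over the fibre, whence $\eta\circ\tr=\tr\circ\,\xi$. If $G$ is the matrix of the trace form in a basis and $C$ expresses the images of this basis by $\xi$, we obtain $\eta(G)=CG+GC^{T}$. Therefore, $\eta(\Delta)=2\tr(C)\Delta$, which proves \textit{(i)}.

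For \textit{(iii)}, we use the product structure of (S2) at $y$ and add the Euler fields of the branches. This gives a related pair with $\eta(y)=0$. For this pair, $\tr C(y)$ is the sum of the degrees of a homogeneous basis of the local algebras. It is positive because one of these algebras is not reduced. We take as $a$ the value at $y$ of the coefficients of this pair in our basis.

Finally, $\mathcal A$ is finite and free over $\OO_M$, so $g^{-1}(M)$ has pure dimension $e$. The other statements in the source follow because $\xi_j$ is tangent to the preimage of each isosingular locus, on which $g$ is a local isomorphism.
\end{proof}

Now we count critical points of $\Delta$, as Damon and Mond did with the equation of a free discriminant in \cite{DM}.

\begin{theorem}\label{thm:positive}
Let $g$ be a minimal stable germ that has corank one or $m\le14$. Then $(-1)^m\kappa(\one_{\im})>0$, and $(-1)^m\kappa(\one_{\Inj})>0$ at each point of $S$.
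\end{theorem}

\begin{proof}
A stable germ of corank $r$ has $m\ge r(r+1)$, so the coranks are at most three and $0\in M$. By \eqref{eq:binom} and Lemma \ref{lem:signs}, we only have to see that the terms with $k=\delta$ are not zero, i.e., that $\kappa(\one_U)\ne0$ and $\kappa(\one_{g^{-1}(U)})\neq0$. We write the proof for $U$. By the last assertion of Lemma \ref{lem:fields}, it applies without changes to $g^{-1}(U)$.

If $e=0$, then $U=\{0\}$ and $\kappa(\one_U)=1$. Assume that $e>0$. Since $g$ is minimal, $0\notin U$ and all the $\eta_j$ vanish at the origin. Let $l$ be a generic linear form, so that it is a submersion on the strata away from the origin, and consider
\[
R=\left\{y\in M:\ \operatorname{rank}\begin{pmatrix}dl(\eta_1)&\cdots&dl(\eta_e)\\ c_1&\cdots&c_e\end{pmatrix}(y)\le1\right\}.
\]
This set contains the origin and has codimension at most $e-1$ in $M$. By \textit{(ii)} and \textit{(iii)} of Lemma \ref{lem:fields}, $R\setminus\{0\}\subset U$. On $U$, it is the set of critical points of $\Delta$ on the levels of $l$. It contains no curve through the origin on which $l=0$, because $\Delta$ would be constant, hence zero, on it. Therefore, $R$ is a non-empty curve on which $l$ is finite.

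Let $B$ be a small closed ball, and let $y\in\partial B\cap M$ be a point where $l=\Delta=0$. For $a\in\CC^e$, write $\eta_a=\sum a_j\eta_j$ and $c_a=\sum a_jc_j$. The real linear map
\[
a\longmapsto\big(dl(\eta_a),\ d\|y\|^2(\eta_a),\ c_a\big)\in\CC\times\mathbb R\times\CC
\]
is onto at $y$. Indeed, the first two components are onto because the sphere is transverse to the strata of $l^{-1}(0)$, and \textit{(iii)} provides the third one. The same is then true near $y$. Hence, for $|v|\ll\theta\ll1$ and $U_v=U\cap l^{-1}(v)\cap B$, the proper map
\[
\Delta\colon U_v\cap\{|\Delta|\le\theta\}\longrightarrow\{0<|w|\le\theta\}
\]
is a submersion along $\partial B$, and its critical set is $R\cap U_v$. The punctured disc has Euler characteristic zero, and the part of $U_v$ where $|\Delta|\ge\theta$ does not change with $v$. It follows that, for $v\ne0$,
\[
\chi(U_v)=\chi(U_0)+(-1)^{e-1}\sum_{y\in R\cap U_v}\mu(\Delta|_{U_v};y),
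\]
where $\mu=1$ if $e=1$. The link of a complex analytic germ has Euler characteristic zero \cite{Sullivan}, and $U_0$ is a difference of two such germs. So $\chi(U_0)=0$ and $\kappa(\one_U)=-\chi(U_v)\ne0$.
\end{proof}

\section{A L\^e-Greuel type formula}\label{sec:LG}

We return to the germ $f$ and its stable unfolding $\mathcal F$.

\begin{definition}
On either side, and for $i=0,\dots,n$, let $\Gamma_i(f_u,\ell')$ be the set of points of $H'_{(i)}$ where $f_u$ is unstable or $(\ell'_1,\dots,\ell'_{i+1})$ is not a submersion on the stratum through the point. A point of the source is called unstable when its image is.
\end{definition}

Let $\Pi$ be a small neighbourhood of $(0,\ell)$ in the space of pairs $(u,\ell')$. The union $\Gamma_i$ of these sets over $\Pi$ is analytic, since by (S1) it is given by a rank condition on $d(u,\ell'_1,\dots,\ell'_{i+1})$, evaluated on the related pairs of $\mathcal F$. As $\ell$ is generic, $\Gamma_i(f,\ell)\subset\{0\}$, so $\Gamma_i\to\Pi$ is finite. For generic $(u,\ell')$, the fibre consists of the stratified critical points of $\ell'_{i+1}$ on $H'_{(i)}$, and they are Morse points.

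We denote by $\gamma_i(f,\cQ)$ the number of these points that have type $\cQ$. These numbers play the role of Gaffney's polar multiplicities, indexed here by the codimension of the slice. More generally, for any small $u$ and $y\in\Gamma_i(f_u,\ell)$, we denote by $\gamma_i(f_u,\cQ;y)$ the number of points of type $\cQ$ near $y$ in the fibre over a generic point close to $(u,\ell)$.

Given $\varphi$ as in \eqref{eq:chi}, let $\kappa_\cQ(\varphi)$ be the value of $\kappa$ on the function that $\varphi$ defines on the minimal germ of type $\cQ$. The source of this germ has dimension $n-\dim\cQ$. For the image of a corank one germ, the following formula is that of \cite[Section 4]{GN}.

\begin{theorem}\label{thm:LG}
On either side, and for $i=0,\dots,n$,
\[
\chi_i(f,\varphi)-\chi_{i+1}(f,\varphi)=\sum_\cQ(-1)^{\dim\cQ-i}\kappa_\cQ(\varphi)\,\gamma_i(f,\cQ).
\]
If $\varphi$ is $\one_{\im}$ or $\one_{\Inj}$, all the coefficients are non-zero and have sign $(-1)^{n-i}$.
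\end{theorem}

\begin{proof}
Fix a disc $D\subset\CC$ that is small with respect to $B$, and then choose $(u,\ell')$. In \eqref{eq:chi} we can replace $H'_{(i)}\cap B$ by the tube where $\ell'_{i+1}\in D$. Indeed, this can be done before perturbing, and the part outside the tube is not altered by the perturbation.

The projection $\ell'_{i+1}$ of the tube to $D$ is a stratified submersion along $\partial B$, and its generic fibre has weighted Euler characteristic $\chi_{i+1}(f,\varphi)$. The difference $\chi_i-\chi_{i+1}$ is thus the sum of the Euler characteristics of the local Morse data at the critical points. These data are the product of the tangential and the normal ones \cite{GMac}, so a critical point of type $\cQ$ contributes $(-1)^{\dim\cQ-i}\kappa_\cQ(\varphi)$. The last assertion is Theorem \ref{thm:positive}.
\end{proof}

To use this formula in a family, we need to know that the points of $\Gamma_i$ cannot disappear after a perturbation. For the unstable points, this is close in spirit to the weak form of Mond's conjecture studied in \cite{GN21,GNweak}. We give a direct argument, which uses both sides.

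\begin{proposition}\label{prop:persist}
Let $u$ be small.
\begin{enumerate}[\itshape(i)]
\item If $y\in\Gamma_i(f_u,\ell)$ is a stable point of type $\cQ$, on either side, then $\gamma_k(f_u,\cQ;y)>0$ for $k=\min(i,\dim\cQ)$.
\item If $f_u$ is unstable at $y$, then $\gamma_0(f_u,\cQ;y')>0$ for some stable type $\cQ$, where $y'$ is either $y$ or a point of $f_u^{-1}(y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\Gamma_k\to\Pi$ is finite, an analytic subset of $\Gamma_k$ of dimension at least $\dim\Pi$ at the given point covers a neighbourhood of $(u,\ell)$. We find such a subset in each case.

In \textit{(i)}, $y\in\Gamma_k(f_u,\ell)$ and the strata of type $\cQ$ form a smooth family over $\Pi$ near $y$. Inside this family, $\Gamma_k$ is given by $k$ equations and the minors of order $k+1$ of a $(k+1)\times\dim\cQ$ matrix. So its codimension is at most $\dim\cQ$, as required.

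For \textit{(ii)}, suppose first that all the branches over $y$ have corank at most three. We apply Lemmas \ref{lem:smoothable} and \ref{lem:fields} to the germ of $\mathcal F$ at $(y,u)$, for which $e=n+1+d-\delta$. If $\delta\ge n+1$, this point lies in the closure of the ordinary $(n+1)$-tuple points of $\mathcal F$. That closure has dimension $d$ and lies in $\Gamma_0$ for every $\ell'$. If $\delta\le n$, consider the $(d+1)\times e$ matrix obtained by evaluating $d(u,\ell'_1)$ on the $\eta_j$. For varying $\ell'$, the points of $M$ where its rank is at most $d$ form a subset of $\Gamma_0$. This subset contains our point, because $f_u$ is unstable at $y$, and it has codimension at most $e-d$. Hence, its dimension is at least $\dim\Pi$.

Suppose now that the branch at $x\in f_u^{-1}(y)$ has corank $r\ge4$, so that $n\le14$. The critical locus of $(u,\ell'_1)$ on the manifold $\mathcal X$ has codimension at most $n$ and lies in $\Gamma_0$. We can therefore assume that $X_u$ is smooth at $x$ and that $\ell_1$ is a submersion there. Choose coordinates in which the members of the unfolding are $(z,w)\mapsto(\phi(z,w),w)$, with $z\in\CC^r$. The matrix $A=\partial\phi/\partial z$ takes values in the space $V$ of $(r+1)\times r$ matrices, and it vanishes at our point.

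Let $V_k\subset V$ be the set of matrices of corank $k$. It has codimension $k(k+1)$, and its conormal space at $A$ consists of the $r\times(r+1)$ matrices $C$ with $AC=0$ and $CA=0$. Take $k=1$ if $n\le8$ and $k=2$ if $9\le n\le14$, so that
\begin{equation}\label{eq:range}
k(k+1)\le n\le k(2r+1-k).
\end{equation}
Let $\Lambda$ be the closure of the projectivised conormal bundle of $V_k$, and put
\[
\Omega=\big\{(A,A_1,\dots,A_{n-1})\in V^n:\ \tr(CA_j)=0\text{ for all $j$, for some }(A,[C])\in\Lambda\big\}.
\]
This is the image of a vector bundle over $\Lambda$ by a proper map, so it is closed and irreducible. Over $V_k$, it is defined by the condition that the $A_j$ do not span the normal space. By the first inequality of \eqref{eq:range}, this condition has codimension $n-k(k+1)$. Hence, $\Omega$ has codimension $n$. The fibre of $\Lambda$ over $A=0$ contains all the non-zero matrices of rank at most $k$, which form a cone of dimension $k(2r+1-k)\ge n$. Any $n-1$ linear equations have a non-zero solution in this cone, so $\{0\}\times V^{n-1}\subset\Omega$.

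Take as $A_j$ the derivatives of $A$ along a holomorphic frame of the levels of $\ell'_1$ in the source. The preimage of $\Omega$ contains our point and has codimension at most $n$. It remains to see that it lies in $\Gamma_0$. At a point outside $\Gamma_0$, of corank $s$ say, the map is stable and so $A$ is transverse to $V_s$. Moreover, $\ell'_1$ is a submersion on the stratum through the point, hence on the larger manifold $A^{-1}(V_s)$. Therefore, the $A_j$ span the normal space of $V_s$. Since $(A,[C])\in\Lambda$ implies that $C$ is conormal to $V_s$, the point is not mapped to $\Omega$.
\end{proof}

\section{Whitney equisingularity}\label{sec:we}

Let $F$ be an origin preserving one-parameter unfolding of $(X,f)$, which we regard as a family of germs $f_t\colon(X_t,S)\to(\CC^{n+1},0)$. We denote by $T$ the parameter axis, on either side. We choose $\mathcal F$ so that it unfolds $F$. The next notions are those of \cite{Gaffney} and \cite[Section 6]{GN}.

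\begin{definition}
The family is \emph{excellent} if it has a representative such that, for all $t$, $f_t^{-1}(0)=S$ and $f_t$ is stable and has no $0$-dimensional strata away from the origin. It is \emph{Whitney equisingular} if, in addition, the stable types and the axes form Whitney stratifications of the source and the target of $F$, and $F$ satisfies Thom's condition.
\end{definition}

Thom's condition is automatic here, because $F$ is a local isomorphism on each stratum.

We recall Teissier's criterion. Let $Z\subset\CC^N\times\CC$ be an irreducible proper analytic germ, with coordinates $(y,t)$. Let $C(Z)$ be its projectivised conormal space, of dimension $N$, and let
\[
\widehat C\subset Z\times\PP^{N-1}\times\check\PP^N
\]
be the closure of the graph of $[y]$ on $C(Z)$. Denote by $\mathcal E$ the divisor $y=0$ of $\widehat C$ and by $\mathcal E_0$ its fibre over $t=0$. By \cite[Chapitre V, Th\'eor\`eme 1.2]{Teissier}, if $T\subset Z$, the following are equivalent: $Z_{\rm reg}$ is Whitney regular over $T$ at the origin; $\dim\mathcal E_0\le N-2$; and the covectors $\omega$ conormal to $Z_{\rm reg}$ near the origin satisfy
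\begin{equation}\label{eq:w}
|\omega(\partial_t)|\le \text{const}\cdot\|\omega\|\,\|y\|.
\end{equation}
The next lemma is a form of this criterion in terms of the fibres, in the spirit of \cite{Gaffney}. We include a proof that covers our setting.

\begin{lemma}\label{lem:whitney}
Let $\mathcal Z\subset\CC^N\times\CC$ be an analytic germ that contains $T$. Take a finite Whitney stratification of $\mathcal Z\setminus T$ by differences of analytic germs. For generic linear coordinates $\ell$ on $\CC^N$, the following are equivalent:
\begin{enumerate}[\itshape(i)]
\item adding $T$ gives a Whitney stratification of $\mathcal Z$;
\item for $i=0,\dots,N-1$, the map $(t,\ell_1,\dots,\ell_{i+1})$ is a submersion on the strata at all the points of $(H_{(i)}\times\CC)\setminus T$ near the origin.
\end{enumerate}
\end{lemma}

\begin{proof}
Open strata can be ignored. Let $Z$ be an irreducible component of the closure of another stratum. Write the points of $\PP^{N-1}\times\check\PP^N$ as $([v],[\alpha+\tau dt])$, and put
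\[
O=\{\alpha\ne0\},\qquad K_i=\PP H_{(i)}\times\PP\langle dt,\ell_1,\dots,\ell_{i+1}\rangle.
\]
Each $K_i$ has codimension $N-1$. The set $O$ projects to $\PP^{N-1}\times\check\PP^{N-1}$, where $GL_N$ has two orbits, given by $\alpha(v)=0$ and $\alpha(v)\ne0$. Moreover, $K_i\cap O$ is the preimage of a set of codimension $N-1$ in each orbit. By Kleiman's theorem \cite{Kleiman}, for generic $\ell$, the set $K_i$ meets a given subvariety of $O$ of dimension $N-1$ in finitely many points, and it misses one of smaller dimension. Note also that $\tau=0$ on every irreducible subset of $C(Z)$ that lies over $T$ and dominates it, since Whitney's condition $(a)$ holds generically along $T$.

Assume \textit{(i)}. Then $T\subset Z$, $\mathcal E_0\subset O$ and $\dim\mathcal E_0\le N-2$. So $\mathcal E_0$ misses every $K_i$ and, by properness, so does $\widehat C$ over a neighbourhood of the origin. This gives \textit{(ii)}.

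Assume \textit{(ii)}. Away from $T$, a limit of conormals of $Z$ is conormal to the stratum through its base point. Hence, the part $\widehat C_i$ of $\widehat C$ that lies over $K_i$ is contained in $\mathcal E$.

We claim that $\mathcal E_0\subset O$. Otherwise, $(0,[dt])\in C(Z)$, and the $N-1$ equations of the line $\PP\langle dt,\ell_1\rangle$ leave a curve in $C(Z)$ through this point. By \textit{(ii)} with $i=0$, the curve lies over $T$. It does not dominate $T$, because $\tau\ne0$ on it. Nor does it lie over the origin, because the fibre of $C(Z)$ is a proper subset of $\check\PP^N$ and does not contain a generic line through $[dt]$. This proves the claim.

The components of $\mathcal E$ that dominate $T$ have fibres of dimension $N-2$, so they miss $K_i$ near $t=0$. The other components meet $K_i$ in finitely many points. Thus $\widehat C_i$ is finite. As it is given by $N-1$ equations in a space of dimension $N$, it is empty. Now, the classes of $K_0,\dots,K_{N-1}$ are all the monomials of degree $N-1$ in the two hyperplane classes, so every projective subvariety of dimension $N-1$ meets some $K_i$. Therefore, $\dim\mathcal E_0\le N-2$. In particular, $\mathcal E$ dominates $T$ and $T\subset Z$. Teissier's criterion gives \textit{(i)}.
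\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $f_t\colon(X_t,S)\to(\CC^{n+1},0)$ be a one-parameter family of $\eqA$-finite germs on $n$-dimensional \textsc{icis}, with $n\ge2$. Suppose that $f_0$ has corank at most one or that $n\le14$.
\begin{enumerate}[\itshape(i)]
\item The family is Whitney equisingular if, and only if, $\mu_I^*(f_t)$ and $\sigma_1(f_t),\dots,\sigma_n(f_t)$ are constant.
\item If $X_t=\CC^n$, the family is Whitney equisingular if, and only if, $\mu_I^*(f_t)$ and $\sigma_1(f_t),\dots,\sigma_{n-2}(f_t)$ are constant.
\end{enumerate}
\end{theorem}

\begin{proof}
We let $t$ run through an arbitrary sequence that tends to zero and, by Baire's theorem, we take $\ell$ generic for $f_0$ and for all these $f_t$. Nothing is lost in this way. The conditions that we need for all small $t$ are $f_t^{-1}(0)=S$, $\Gamma_i(f_t,\ell)\subset\{0\}$ and the constancy of the Milnor number of some plane curves. Each of them says that an analytic set, finite over the parameter line, lies in $T$, and this can be tested on a sequence.

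If $f_t^{-1}(0)=S$, counting the points of a generic fibre of $\Gamma_i\to\Pi$ close to $(t,\ell)$ gives
\begin{equation}\label{eq:cons}
\gamma_i(f_0,\cQ)=\gamma_i(f_t,\cQ)+\sum_{y\in\Gamma_i(f_t,\ell)\setminus\{0\}}\gamma_i(f_t,\cQ;y)
\end{equation}
on both sides. In particular, the $\gamma_i$ are upper semi-continuous.

If the family is Whitney equisingular, the sums in \eqref{eq:cons} are empty by Lemma \ref{lem:whitney}. So all the $\gamma_i$ are constant and, by Theorem \ref{thm:LG}, so are all the $\chi_i$. We prove the converse in four steps.

\smallskip
\emph{Step 1: the last slice.} Let $X'_t$ be the source of $(f_t)_{(n-1)}$, which is a one-dimensional \textsc{icis}. Let $C_t$ be the image of this germ and $a_t$ the number of nodes of its stable perturbation. Then,
\[
\mu_I\big((f_t)_{(n-1)}\big)=1-\#S+\mu(X'_t)+a_t,\qquad \mu(C_t)=\mu_I\big((f_t)_{(n-1)}\big)+a_t.
\]
Both $\mu(X'_t)$ and $a_t$ are upper semi-continuous, so they are constant, and so is $\mu(C_t)$. The plane curve $\widehat C_t=f_t(X_t)\cap H_{(n-1)}$ is a deformation of $C_0$ and contains $C_t$. Hence,
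\[
\mu(C_t)\le\mu(\widehat C_t,0)\le\mu(C_0).
\]
A point of $f_t^{-1}(0)\setminus S$ would add a branch to $\widehat C_t$ and make the first inequality strict. Therefore, $f_t^{-1}(0)=S$. A $\mu$-constant family of plane curves is equimultiple (see \cite{LR}), so $\chi_n(f_t,\one_{\im})$ is constant as well.

\smallskip
\emph{Step 2: the target.} Now all the $\chi_i(f_t,\one_{\im})$ are constant. By \eqref{eq:cons} and the signs in Theorem \ref{thm:LG}, all the $\gamma_i(f_t,\cQ)$ of the target are constant. Hence, $\chi_i(f_t,\varphi)$ is constant for every $\varphi$ in the target. A stable perturbation maps its injectivity locus bijectively onto the union of the strata with one branch. It follows that $\sigma_0(f_t)$ is constant.

\smallskip
\emph{Step 3: if $X_t=\CC^n$, then $\sigma_{n-1}$ and $\sigma_n$ are constant.} Clearly, $\sigma_n=\#S$. Fix $x\in S$. For $k=2,3$, let $W_k$ be the closure of the ordinary $k$-tuple points in the source of $\mathcal F$.

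We claim that $(x,0)\in W_k$ implies $(x,t)\in W_k$. Put $i=n+1-k$. The set $W_k$ has pure dimension $i+d$, and the map $(\ell_1\circ f_u,\dots,\ell_i\circ f_u,u)$ is finite on it, hence open. So there is $(x',t)\in W_k$ close to $(x,0)$ with $f_t(x')\in H_{(i)}$, and $\gamma_i(f_t,\cQ;f_t(x'))>0$ for the type $\cQ$ of ordinary $k$-tuple points. By Step 2 and \eqref{eq:cons}, $f_t(x')=0$. By Step 1, $x'=x$.

Let $\lambda_u$ be a reduced equation of $W_2$ at $(x,0)$. The contribution of $x$ to $\sigma_{n-1}(f_t)$ is $1-\operatorname{ord}_x\lambda_t$, so we have to show that this order is constant. If $(x,0)\notin W_2$ for some $x\in S$, then $f_0$ is an embedding and there is nothing to prove. Otherwise, $\lambda_t(x)=0$ by the claim. Let $L$ be the plane $H_{(n-2)}$ of the source at $x$. After a generic perturbation, $\lambda_t|_L$ defines a curve that has nodes at the triple points and is smooth elsewhere. The injectivity locus is the complement of this curve together with the cross-caps. Therefore,
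\begin{equation}\label{eq:plane}
\sigma_{n-2}(f_t)=\sum_{x\in S}\beta_x(t)+\gamma_{n-2}(f_t,\text{cross-cap}),
\end{equation}
where $\beta_x(t)$ is the sum of the Milnor numbers of the critical points of the perturbed function outside its zero level. Equivalently, $\beta_x(t)$ is $\mu(\lambda_t|_L;x)$ minus the number of nodes.

A critical point of $\lambda_t|_L$ outside the zero level survives a perturbation. So $\beta_x(0)\ge\beta_x(t)$, and the inequality is strict if there is such a point. As $\sigma_{n-2}$ is constant (by Step 2 if $n=2$), all the critical points of $\lambda_t|_L$ near $x$ lie on the zero level. By the non-splitting theorem of Gabrielov, Lazzeri and L\^e (see \cite{Le}), there is at most one of them.

If $\lambda_0|_L$ is regular at $x$, the order is constant. Otherwise, $\lambda_t|_L$ is singular at $x$ too. Indeed, either $\beta_x(t)=\beta_x(0)>0$, or there are nodes for $t=0$ and then $(x,t)\in W_3$ by the claim. So $x$ is the only critical point, and $\mu(\lambda_t|_L;x)$ is constant. Hence, the order is constant.

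\smallskip
\emph{Step 4: conclusion.} In both cases, $\sigma_0,\dots,\sigma_n$ are constant. As in Step 2, all the $\gamma_i(f_t,\cQ)$ of the source are constant. Thus every term of the sums in \eqref{eq:cons} is zero, on both sides. By Proposition \ref{prop:persist}, $f_t$ is stable away from the origin and $\Gamma_i(f_t,\ell)\subset\{0\}$ for all $i$. The $0$-dimensional strata lie in $\Gamma_0$, so the family is excellent. Finally, condition \textit{(ii)} of Lemma \ref{lem:whitney} holds on both sides; for $i\ge n$ it holds because $H_{(n)}$ misses the strata. Therefore, the family is Whitney equisingular.
\end{proof}

\section{The cross-cap locus and the minimality of the invariants}\label{sec:examples}

Our examples are deformations of weighted homogeneous germs with positive weights. We write $\rho\cdot y$ for the action of $\rho\in\CC^*$. The constancy of the invariants will follow from the usual rescaling argument for deformations of non-negative weight (cf. \cite{Damon}).

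\begin{lemma}\label{lem:weights}
Let $(X_0,f_0)$ be weighted homogeneous, and let $(X_t,f_t)$ be a polynomial deformation that only adds terms of non-negative weight. Order the coordinates $y_1,y_2,\dots$ of one side by non-decreasing weight. If $H=\{y_1=\dots=y_i=0\}$ is transverse to the strata of $f_0$ away from the origin, then $\chi_i(f_t,\varphi)$ is constant for every $\varphi$ on that side.
\end{lemma}

\begin{proof}
The linear subspaces close to $H$ have the form
\[
H_a=\Big\{y_k=\sum_{l>i}a_{kl}y_l,\ k\le i\Big\},
\]
and these are deformations of non-negative weight too. Hence, for small $(t,a)$, the pairs obtained from $(f_t,H_a)$ by rescaling with $0<\rho\le1$ are uniformly close to $(f_0,H)$ near a fixed weighted sphere. Stability and transversality to the strata are open conditions along this sphere. Undoing the rescaling, we see that the corresponding weighted ball is a Milnor ball for all the pairs $(f_t,H_a)$. So a stable perturbation of $f_t$, cut with a generic affine subspace close to $H_a$, computes \eqref{eq:chi} both for $(f_t,H_a)$ and for $(f_0,H)$. It only remains to take $a$ generic.
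\end{proof}

The next theorem shows that \cite[Theorem 6.7]{GN} fails for every $n\ge3$.

\begin{theorem}\label{thm:counter}
Let $n\ge3$ and $1\le i\le n-2$. There is a family $f_t\colon(\CC^n,0)\to(\CC^{n+1},0)$ of weighted homogeneous $\eqA$-finite germs of corank one such that:
\begin{enumerate}[\itshape(i)]
\item the sequences $\mu_I^*(f_t)$ and $\mu_I^*(D^2(f_t),\pi)$ are constant;
\item $\sigma_k(f_t)$ is constant for every $k\ne i$;
\item the stratum of cross-caps in the source is not Whitney regular over $T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $j=n-i\ge2$. We use coordinates $(y,z)$ on $\CC^n$, where
\[
y=(v_1,\dots,v_{i-1},x_1,\dots,x_j).
\]
The variables $v_k$ and $z$ have weight one, and the weight $w_k$ of $x_k$ is the $k$th prime number. Take a large integer $a\equiv1\pmod{w_1\cdots w_j}$ and put $b=2a-1$. Let $y^0$ be the point $v=0$, $x=(1,\dots,1)$, and let $P=(y^0,0)$. Let $\mathcal P$ be the affine space of pairs of weighted homogeneous polynomials $p=z^a+\cdots$ and $q=z^b+\cdots$ such that
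\begin{equation}\label{eq:P}
p_z(P)=q_z(P)=0,\qquad d_xq_z(P)=0.
\end{equation}
For generic $(p,q)\in\mathcal P$, our family is
\[
f_t(y,z)=\big(y,\ p(y,z),\ q(y,z)+t\,x_1^{a-1}z\big).
\]

Let $E$ be any of the subspaces obtained by setting to zero an initial segment, possibly empty, of the coordinates of $y$. Let $f_E\colon E\times\CC\to E\times\CC^2$ be the restriction of $f_0$. We claim that:
\begin{enumerate}[(a)]
\item $f_E$ is stable away from the origin;
\item $E\times\{0\}$ is transverse to the source strata of $f_E$, away from the origin and from the orbit of $P$;
\item $P\in\Inj(f_0)$, $q_{zz}(P)\ne0$ and $d_xp_z(P)\ne0$.
\end{enumerate}

Say that $y$ is \emph{special} if it lies on an $x_k$-axis or on the orbit of $y^0$. If $y$ is not special, it has a non-zero coordinate of weight one or two non-zero coordinates of coprime weights. So, in every large degree, there is a monomial that does not vanish at $y$. One of the finitely many homogeneous equations of the closure of the orbit of $y^0$ does not vanish at $y$ either, and we can multiply by its square in order to preserve \eqref{eq:P}. Hence, for large $a$, moving in $\mathcal P$ adds to $(p(y,z),q(y,z))$ any pair of polynomials in $z$ of degree at most $n+1$.

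It follows that, for $k\le n+2$ and non-special $y$, the divided differences that define $D^k(f_E)$ in $E\times\CC^k$ are submersive with respect to $(p,q)$ alone. We apply Sard's theorem. For generic $(p,q)$, and over the non-special points, $D^k(f_E)$ is smooth of the expected dimension, and it is transverse to all the subspaces given by equations of the form $z_r=z_s$ or $z_1=0$. In particular, $D^{n+2}(f_E)$ is empty there. The Marar-Mond criterion (see \cite{MM} and \cite[Lemma 3.2]{GN}) gives (a) at these points. A source stratum is locally the isomorphic image, by $(y,z_1)$, of the intersection of some $D^k(f_E)$ with a subspace of equations $z_r=z_s$. So (b) holds there too.

Over $y=0$ we have the curve $(z^a,z^b)$, which is an embedding for $z\ne0$. The other special points form finitely many orbits. Over a fixed $y$, the points $z$ where the curve $(p,q)$ is not an embedding are roots of the resultant of the first divided differences. The leading coefficient of this resultant is a non-zero constant, because $\gcd(a,b)=1$. Hence, the validity of (a), (b) and (c) over $y$ is a Zariski open condition on $\mathcal P$. It is enough to give one suitable pair for each orbit.

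For the $x_k$-axis, choose $l\ne k$ and take
\[
p=z^a,\qquad q=z^b+\big(x_k^{(a-1)/w_k}-x_l^{(a-1)/w_l}\big)^2z.
\]
Over the unit point of the axis we get the immersion $(z^a,z^b+z)$. Its double points are the pairs $(z,\zeta z)$ with $\zeta^a=1$, $\zeta\ne1$ and $z^{b-1}=\zeta$. These solutions are simple, non-zero and different for different $\zeta$. So the curve has only nodes, and $z=0$ is not a double point. This gives (a) and (b).

For $y^0$, take a monomial $m(x)$ of degree $b-2$ and
\[
p=z^a+\big(x_1^{(a-1)/2}-x_2^{(a-1)/3}\big)z,\qquad q=z^b+m(x)z^2.
\]
Condition (c) holds. It implies that $P$ is a cross-cap of $f_E$ whenever $y^0\in E$, since the local algebra has length two and $(p_z,q_z)$ is a submersion. The curve over $y^0$ is $(z^a,z^b+z^2)$. It is an immersion for $z\ne0$, and its double points are now given by $z^{b-2}=\zeta+\zeta^2$. These values are non-zero, because $a$ is odd. They are different for different $\zeta$, because $\zeta+\zeta'=-1$ would force $3\mid a$. So the curve has only nodes for $z\ne0$, and the claim is proved.

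By (a), $f_0$ is $\eqA$-finite and all the subspaces $E\times\CC^2$ are transverse to its target strata away from the origin. Lemma \ref{lem:weights} shows that $\mu_I^*(f_t)$ is constant. In the source, we order the coordinates as $v_1,\dots,v_{i-1},z,x_1,\dots,x_j$. By (a) and (b), the subspaces of the associated flag are transverse to the strata away from the origin, with one exception: $L=\{v=z=0\}$, of codimension $i$, along the orbit of $P$. This proves \textit{(ii)}.

The target strata of $\pi\colon D^2(f_0)\to\CC^n$ are unions of source strata of $f_0$. Over $P$, the map $\pi$ is an embedding, and its image has conormal $q_{zz}\,d_yp_z-p_{zz}\,d_yq_z$. The restriction of this form to $L$ is $q_{zz}\,d_xp_z\ne0$. Therefore, the whole flag is transverse to the strata of $\pi$ away from the origin. Lemma \ref{lem:weights}, applied to $(D^2(f_t),\pi)$, completes the proof of \textit{(i)}.

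Finally, the function $q_z+tx_1^{a-1}$ vanishes on the stratum of cross-caps of $F$. By \eqref{eq:P}, its differential at $(\rho\cdot P,0)$ is
\[
\omega=\rho^{b-2}\big(q_{zz}(P)\,dz+d_vq_z(P)\big)+\rho^{b-1}dt.
\]
As $\rho\to0$, the quotient $|\omega(\partial_t)|/\|\omega\|$ has order $|\rho|$, whereas $\|\rho\cdot P\|$ has order $|\rho|^2$. So \eqref{eq:w} fails, which proves \textit{(iii)}.
\end{proof}

\begin{remark}
For $n=3$ the missing invariant is easy to describe. For a singular mono-germ of corank one, \eqref{eq:plane} says that $\sigma_1(f)$ is the image Milnor number of the transverse slice of $\pi$ plus the multiplicity of the curve of cross-caps in the source. It is this multiplicity that drops in Theorem \ref{thm:counter}.
\end{remark}

We finish by showing that the list of Theorem \ref{thm:main}\textit{(ii)} has no superfluous term.

\begin{theorem}\label{thm:minimal}
Let $n\ge2$. For each one of the $2n-2$ numbers
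\[
\mu_I(f),\ \mu_I(f_{(1)}),\dots,\mu_I(f_{(n-1)}),\qquad \sigma_1(f),\dots,\sigma_{n-2}(f),
\]
there is a family of $\eqA$-finite corank one germs $(\CC^n,0)\to(\CC^{n+1},0)$ in which that number is not constant and the other $2n-3$ are.
\end{theorem}

\begin{proof}
For $\sigma_i$, this follows from Theorems \ref{thm:counter} and \ref{thm:main}.

For $\mu_I(f_{(i)})$ with $i\le n-2$, we use germs $f(x,z)=(x,z^2,zh(x,z^2))$, where $x\in\CC^{n-1}$ and both $h(x,w)$ and $h(x,0)$ have at most an isolated singularity. These germs are $\eqA$-finite, and subtracting a small constant from $h$ gives a stable perturbation. Its points with two preimages are the points $(x,w,0)$ with $h=0$ and $w\ne0$. Write $\mu_k$ for the Milnor number of the restriction of a function to a generic subspace of codimension $k$, with $\mu_k=1$ if this subspace is a point. The additivity of the Euler characteristic gives
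\begin{align*}
\mu_I(f_{(k)})&=\mu_k\big(h(x,w)\big)+\mu_k\big(h(x,0)\big),\\
(-1)^{n-k}\big(\sigma_k(f)-1\big)&=\mu_k\big(h(x,z^2)\big)+\mu_k\big(h(x,0)\big).
\end{align*}
For $i=0$, these formulas show that $h_t=w+x_1^3+tx_1^2+x_2^2+\dots+x_{n-1}^2$ has the required property.

For $1\le i\le n-2$, we adapt the example of Brian\c con and Speder \cite{BS}:
\[
h_t=x_1^{15}+\dots+x_i^{15}+x_iw^7+x_{i+1}^5+\dots+x_{n-1}^5+tx_{n-1}w^6.
\]
It is weighted homogeneous, with weight $1$ for $x_1,\dots,x_i$, weight $2$ for $w$ and weight $3$ for the other variables. For $k\ne i$, setting the first $k$ variables to zero, in this order, leaves an isolated singularity. So the generic section of codimension $k$ is semi-quasi-homogeneous with fixed weights, and $\mu_k(h_t)$ is constant. The same holds for $h_t(x,z^2)$ and every $k$, if we put $z$ first. The function $h_t(x,0)$ does not depend on $t$. On the other hand, the generic section of codimension $i$ of $h_t$ is semi-quasi-homogeneous with initial part
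\[
x_{i+1}^5+\dots+x_{n-1}^5+cw^8\quad\text{or}\quad x_{i+1}^5+\dots+x_{n-1}^5+tx_{n-1}w^6,
\]
where $c\neq0$, according to whether $t=0$ or $t\ne0$. Thus $\mu_i(h_t)$ drops from $28\cdot4^{n-2-i}$ to $26\cdot4^{n-2-i}$.

For $i=n-1$, we extend the example of Ruas and Silva \cite[Example 5.5]{RS}. Take
\[
f_t(x,z)=\big(x,\ p(x,z),\ q(x,z)+tz^7\big),
\]
where $p=z^4+\cdots$ and $q=z^6+\cdots$ are generic homogeneous polynomials. Let $E=\{x_1=\dots=x_k=0\}$, with $k\le n-2$. Over $x\ne0$, all the coefficients of $p$ and $q$ of degree at most three in $z$ vary freely, and $D^5$ is empty. So $f_E$ is stable there, by the argument of Theorem \ref{thm:counter}. Over $x=0$, $f_E$ is an immersion for $z\neq0$, with fibres $\{z,-z\}$. The two sheets are transverse for $p=z^4$ and $q=z^6+x_{n-1}z^5$, hence for generic $(p,q)$. By Lemma \ref{lem:weights}, $\mu_I((f_t)_{(k)})$ is constant for $k\le n-2$. In the source all the weights are equal, so the lemma applies in generic linear coordinates and all the $\sigma_k$ are constant.

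On the last slice we have $x=O(z^4)$. After a change of parameter, it is the curve
\[
s\longmapsto\big(s^4,\ s^6+ts^7+O(s^9)\big).
\]
Its characteristic exponents are $(4;6,7)$ for $t\ne0$, and $(4;6,\beta)$ with $\beta\ge9$ for $t=0$. Its image Milnor number is its delta invariant, which is $8$ in the first case and at least $9$ in the second.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} J. Brian\c con and J.-P. Speder.
La trivialit\'e topologique n'implique pas les conditions de Whitney.
{\em C. R. Acad. Sci. Paris S\'er. A}, 280:365--367, 1975.

\bibitem{BE} D. A. Buchsbaum and D. Eisenbud.
Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3.
{\em Amer. J. Math.}, 99:447--485, 1977.

\bibitem{Damon} J. Damon.
Finite determinacy and topological triviality I.
{\em Invent. Math.}, 62:299--324, 1980.

\bibitem{DM} J. Damon and D. Mond.
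$\eqA$-codimension and the vanishing topology of discriminants.
{\em Invent. Math.}, 106:217--242, 1991.

\bibitem{Dimca} A. Dimca.
{\em Sheaves in topology}. Universitext. Springer, Berlin, 2004.

\bibitem{Gaffney} T. Gaffney.
Polar multiplicities and equisingularity of map germs.
{\em Topology}, 32:185--223, 1993.

\bibitem{GN21} R. Gim\'enez Conejero and J. J. Nu\~no-Ballesteros.
The image Milnor number and excellent unfoldings.
{\em Q. J. Math.}, 2021, haab019. arXiv:2003.10795.

\bibitem{GN} R. Gim\'enez Conejero and J. J. Nu\~no-Ballesteros.
Singularities of mappings on ICIS and applications to Whitney equisingularity.
arXiv:2108.00743. (Numbering refers to the arXiv version.)

\bibitem{GNweak} R. Gim\'enez Conejero and J. J. Nu\~no-Ballesteros.
A weak version of Mond's conjecture. arXiv:2207.01735.

\bibitem{GMac} M. Goresky and R. MacPherson.
{\em Stratified Morse theory}. Springer, Berlin, 1988.

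\bibitem{GM} V. Goryunov and D. Mond.
Vanishing cohomology of singularities of mappings.
{\em Compositio Math.}, 89:45--80, 1993.

\bibitem{Houston97} K. Houston.
Local topology of images of finite complex analytic maps.
{\em Topology}, 36:1077--1121, 1997.

\bibitem{Houston08} K. Houston.
Equisingularity and the Euler characteristic of a Milnor fibre. arXiv:0807.0574.

\bibitem{Houston11} K. Houston.
Equisingularity of families of hypersurfaces and applications to mappings.
{\em Michigan Math. J.}, 60:289--312, 2011.

\bibitem{Kleiman} S. L. Kleiman.
The transversality of a general translate.
{\em Compositio Math.}, 28:287--297, 1974.

\bibitem{Le} L\^e D\~ung Tr\'ang.
Une application d'un th\'eor\`eme d'A'Campo \`a l'\'equisingularit\'e.
{\em Indag. Math.}, 35:403--409, 1973.

\bibitem{LR} L\^e D\~ung Tr\'ang and C. P. Ramanujam.
The invariance of Milnor's number implies the invariance of the topological type.
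{\em Amer. J. Math.}, 98:67--78, 1976.

\bibitem{MM} W. L. Marar and D. Mond.
Multiple point schemes for corank 1 maps.
{\em J. London Math. Soc. (2)}, 39:553--567, 1989.

\bibitem{MNP} W. L. Marar, J. J. Nu\~no-Ballesteros and G. Pe\~nafort-Sanchis.
Double point curves for corank 2 map germs from $\CC^2$ to $\CC^3$.
{\em Topology Appl.}, 159:526--536, 2012.

\bibitem{Mond} D. Mond.
Vanishing cycles for analytic maps.
In {\em Singularity theory and its applications, Part I}, Lecture Notes in Math. 1462, pages 221--234. Springer, Berlin, 1991.

\bibitem{MMo} D. Mond and J. Montaldi.
Deformations of maps on complete intersections, Damon's $\mathcal K_V$-equivalence and bifurcations.
In {\em Singularities (Lille, 1991)}, pages 263--284. Cambridge Univ. Press, 1994.

\bibitem{MN} D. Mond and J. J. Nu\~no-Ballesteros.
{\em Singularities of mappings}. Grundlehren Math. Wiss. 357. Springer, Cham, 2020.

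\bibitem{PS} C. Peskine and L. Szpiro.
Liaison des vari\'et\'es alg\'ebriques I.
{\em Invent. Math.}, 26:271--302, 1974.

\bibitem{RS} M. A. S. Ruas and O. N. Silva.
Whitney equisingularity of families of surfaces in $\CC^3$.
{\em Math. Proc. Cambridge Philos. Soc.}, 166:353--369, 2019.

\bibitem{Silva} O. N. Silva.
Equisingularity of families of map germs from the plane to 3-space. arXiv:2309.01846.

\bibitem{Stapleton} D. Stapleton.
Geometry and stability of tautological bundles on Hilbert schemes of points. arXiv:1409.8229.

\bibitem{Sullivan} D. Sullivan.
Combinatorial invariants of analytic spaces.
In {\em Proceedings of Liverpool Singularities Symposium I}, Lecture Notes in Math. 192. Springer, Berlin, 1971.

\bibitem{Teissier} B. Teissier.
Vari\'et\'es polaires II. Multiplicit\'es polaires, sections planes, et conditions de Whitney.
In {\em Algebraic geometry (La R\'abida, 1981)}, Lecture Notes in Math. 961, pages 314--491. Springer, Berlin, 1982.

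\end{thebibliography}
\end{document}
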